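\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator*{\Cat}{\mathbf{Cat}}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\eop}{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem*{Notn}{Notation and Terminology}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized $q$-Duality]{Generalized $q$-Duality via Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 11M32; Secondary: 05A17, 05A19, 05A30}

\keywords{Multiple $q$-zeta values, Ohno's relation, duality, Young
diagrams.}

\begin{abstract}
We give a short combinatorial proof of Bradley's generalized duality
relation for multiple $q$-zeta values, the $q$-analog of Ohno's
relation. When the generating function of the Ohno sums is multiplied
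by $\prod_{k\ge1}(1-tq^k)$, it expands into a sum over Young diagrams
in which every diagram has the same weight as its transpose. Dual
argument lists give transposed diagrams, and the relation follows. The
proof uses no difference equation, no connector and no induction, and
the only series that has to be summed is the geometric series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:Intro}

Fix a real number $q$ with $0<q<1$, and write $[k]_q:=(1-q^k)/(1-q)$.

\begin{Def}\label{def:qMZV}
An \emph{argument list} is a non-empty sequence
$\mathbf s=(s_1,\dots,s_n)$ of positive integers with $s_1>1$. Its
\emph{multiple $q$-zeta value}~\cite{Bradley} is
\[
   \zeta[s_1,\dots,s_n] := \sum_{k_1>\cdots>k_n>0}\;\prod_{j=1}^n
   \frac{q^{(s_j-1)k_j}}{[k_j]_q^{s_j}}.
\]
\end{Def}

The series converges, since each term is at most $q^{k_1}$, and it
tends to the ordinary multiple zeta value as $q\to1$. The central
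result of Bradley's paper is the generalized $q$-duality
relation~\cite[Theorem 5]{Bradley}, which extends Ohno's
relation~\cite{Ohno} to these series. From it he deduces $q$-analogs
of duality, of the sum formula and of the derivation relations. In this
paper we prove generalized $q$-duality by expanding both sides into the
same series. The relation is stated in Section~\ref{sect:qDuality} and
proved in Subsection~\ref{sect:proof}, with the help of one counting
lemma that is checked in Subsection~\ref{sect:lemma}.

The earlier proofs are of two kinds. Bradley~\cite{Bradley} and Okuda
and Takeyama~\cite{OkudaTakeyama}, following Okuda and
Ueno~\cite{OkudaUeno}, set up a system of difference equations for a
generating function, and then argue by induction and by examining
poles. The simplest proof known to us is that of Seki and
Yamamoto~\cite{SekiYamamoto}. They join two nested series by a
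\emph{connector}, which in the normalization of
Brindle~\cite{BrindleConn} is
\[
   q^{mn}\,\frac{\prod_{k=1}^m(1-tq^k)\prod_{k=1}^n(1-tq^k)}
   {\prod_{k=1}^{m+n}(1-tq^k)}.
\]
They verify a telescoping summation formula for it, and apply that
formula repeatedly to carry the argument list from one series to the
other, one unit at a time. Their method has since been extended to more
general dualities~\cite{Yamamoto,Seki}.

We start from the same generating function, but then we only clear the
denominators that contain $t$, multiply out, and renumber the summation
indices. The result (Theorem~\ref{thm:expansion}) is a series on which
duality acts term by term, by transposing a Young diagram. The
connected-sum proof is also brief, and the simplification lies in what
is no longer needed. There is no auxiliary kernel to be found in
advance, no summation formula to be verified for it, and no chain of
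intermediate series. On the other hand, connected sums work directly at
$q=1$, whereas our argument reaches that case only as a limit.

Several of the ingredients are known. The generating function in the
variable $t$ is taken from Brindle~\cite{BrindleConn}, who observed
that at $t=0$ its symmetry is Zhao's duality~\cite[Theorem 8.3]{Zhao}
for the Schlesinger--Zudilin model. That special case is known to come
from transposing Young diagrams; see Bachmann~\cite{Bachmann} and
Brindle~\cite{BrindleUnified,BrindleComb}. Our multiplication by an
infinite product is akin to the use of the harmonic product with a
generating series in the work of Ihara, Kaneko and Zagier~\cite{IKZ}
and of Takeyama~\cite{Takeyama} on derivation relations.
Lemma~\ref{lem:rearrange} is a classical fact from rook
theory~\cite{FoataSchutz,GJW}. What appears to be new is
Theorem~\ref{thm:expansion}, which makes transposition available for
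every $t$. The proof below does not depend on any of the works cited.

\begin{Notn}
The set of positive integers is $\Z^{+}$. For a finite set
$U\subset\Z^{+}$, $|U|$ is the number of its elements and $\|U\|$ is
their sum. As in~\cite{Bradley}, $\Cat$ denotes concatenation and
$\{1\}^b$ is a string of $b$ ones. A partition
$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is padded with zeros and
identified with its Young diagram
$\{(i,j)\in\Z^{+}\times\Z^{+}: j\le\lambda_i\}$, with $i$ increasing
downward and $j$ to the right. It has $|\lambda|$ cells, and its
transpose $\lambda'$ is given by $\lambda'_j=|\{i:\lambda_i\ge j\}|$.
Finally,
\[
   (tq;q)_\infty := \prod_{k=1}^\infty(1-tq^k),\qquad
   h_r(z_1,z_2,\dots) := \sum_{1\le\nu_1\le\cdots\le\nu_r}
   z_{\nu_1}\cdots z_{\nu_r},
\]
with $h_0:=1$. Being a sum over $r$-element multisets, $h_r$ is
unchanged when its non-negative arguments are rearranged.
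\end{Notn}

\section{Generalized $q$-Duality}\label{sect:qDuality}

We first recall the statement and its two best known special cases.

\begin{Def}
For an argument list $\mathbf s=(s_1,\dots,s_n)$ and an integer
$m\ge0$, the \emph{Ohno sum} is
\[
   Z[\mathbf s;m] := \sum_{\substack{c_1,\dots,c_n\ge0\\
   c_1+\cdots+c_n=m}}\zeta[s_1+c_1,\dots,s_n+c_n].
\]
Two argument lists are \emph{dual} if they can be written as
\[
   \mathbf p=\big(\Cat_{j=1}^{g}\{a_j+2,\{1\}^{b_j}\}\big),\qquad
   \mathbf p'=\big(\Cat_{j=1}^{g}
   \{b_{g-j+1}+2,\{1\}^{a_{g-j+1}}\}\big)
\]
with integers $a_j,b_j\ge0$.
\end{Def}

\begin{Thm}[Generalized $q$-duality~\cite{Bradley}]\label{thm:main}
If $\mathbf p$ and $\mathbf p'$ are dual, then
$Z[\mathbf p;m]=Z[\mathbf p';m]$ for every integer $m\ge0$.
\end{Thm}

The choice $m=0$ gives the first corollary below. The choice
$\mathbf p=(2,\{1\}^{n-1})$, $\mathbf p'=(n+1)$, $m=k-n$ gives the
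second.

\begin{Cor}[$q$-duality]
If $\mathbf p$ and $\mathbf p'$ are dual, then
$\zeta[\mathbf p]=\zeta[\mathbf p']$.
\end{Cor}

\begin{Cor}[$q$-sum formula]
If $1\le n\le k$, then
\[
   \sum_{\substack{s_1,\dots,s_n\ge1\\ s_1+\cdots+s_n=k}}
   \zeta[s_1+1,s_2,\dots,s_n]=\zeta[k+1].
\]
\end{Cor}

\subsection{Proof of Generalized $q$-Duality}\label{sect:proof}

Encode $\mathbf s=(s_1,\dots,s_n)$ by the word
$w=x^{s_1-1}y\cdots x^{s_n-1}y$, which has $d=s_1+\cdots+s_n$ letters,
begins with $x$ and ends with $y$. The word of $\mathbf p$ is
$\prod_{j}x^{a_j+1}y^{b_j+1}$, so passing to the dual list replaces $w$
by the word $\tau w$ obtained by reversing $w$ and exchanging $x$ with
$y$. For $0\le t<1/q$, let
\[
   F[w;t] := \sum_{k_1>\cdots>k_n>0}\;\prod_{j=1}^n
   \frac{1}{1-tq^{k_j}}
   \bigg(\frac{q^{k_j}}{1-q^{k_j}}\bigg)^{s_j-1}.
\]
This converges, each term being at most a constant times $q^{k_1}$. If
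$0\le\theta<1$ and $t=1+(1-q)\theta$, then $t<1/q$ and
\[
   \sum_{c=0}^\infty\frac{\theta^c q^{ck}}{[k]_q^{c+1}}
   =\frac{1}{[k]_q-\theta q^k}=\frac{1-q}{1-tq^k},
\]
whence
\begin{equation}\label{gf}
   \sum_{m=0}^\infty Z[\mathbf s;m]\,\theta^m=(1-q)^d\,F[w;t].
\end{equation}

\begin{Def}\label{def:Lambda}
Assign a positive integer \emph{length} to each letter of $w$. Read $w$
from left to right as a lattice path, moving down for each $x$ and left
for each $y$, by the length of the letter. This path is the lower right
boundary of a Young diagram. Thus an $x$ of length $\ell$ supplies
$\ell$ rows, each as long as the total length of the $y$'s that follow
it. Let $\Lambda(w)$ be the multiset of these diagrams, one for each
assignment of lengths.
\end{Def}

Transposing a diagram reverses its boundary path and exchanges vertical
with horizontal steps. Therefore, as multisets,
\begin{equation}\label{transpose}
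   \Lambda(\tau w)=\{\lambda':\lambda\in\Lambda(w)\}.
\end{equation}
The proof of Theorem~\ref{thm:main} rests on the following expansion
and lemma.

\begin{Thm}\label{thm:expansion}
For $0\le t<1/q$,
\begin{equation}\label{expansion}
   (tq;q)_\infty\,F[w;t]=\sum_{r=0}^\infty(-t)^r q^{r(r-1)/2}
   \sum_{\lambda\in\Lambda(w)}q^{|\lambda|}\,
   h_r\big(q^{1+\lambda'_1},q^{2+\lambda'_2},\dots\big).
\end{equation}
\end{Thm}

\begin{Lem}\label{lem:rearrange}
For every partition $\lambda$, the sequence $(j+\lambda'_j)_{j\ge1}$ is
a rearrangement of the sequence $(i+\lambda_i)_{i\ge1}$.
\end{Lem}

We postpone both proofs in order to draw the conclusion first.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.} By
Lemma~\ref{lem:rearrange}, the summand in~\eqref{expansion} is the same
for $\lambda$ and for $\lambda'$. Since $(tq;q)_\infty\ne0$, it follows
from~\eqref{transpose} that $F[w;t]=F[\tau w;t]$. The words $w$ and
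$\tau w$ both have $d$ letters, so we may compare coefficients of
$\theta^m$ in~\eqref{gf}. \eop

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:expansion}.} In each term of
$F[w;t]$, the product $(tq;q)_\infty$ cancels the denominators
$1-tq^{k_j}$ and leaves the product of $1-tq^k$ over all
$k\notin\{k_1,\dots,k_n\}$. Multiplying this out gives
\begin{equation}\label{step1}
   (tq;q)_\infty\,F[w;t]=\sum_{U}(-t)^{|U|}q^{\|U\|}
   \sum_{\substack{k_1>\cdots>k_n>0\\ k_1,\dots,k_n\notin U}}\;
   \prod_{j=1}^n\bigg(\frac{q^{k_j}}{1-q^{k_j}}\bigg)^{s_j-1},
\end{equation}
where $U$ runs over the finite subsets of $\Z^{+}$. The absolute values
of the terms add up to at most $F[w;0]\prod_{k\ge1}(1+tq^k)$, which
justifies this and all later changes in the order of summation.

Fix $U$, let $e_1<e_2<\cdots$ be the positive integers not in $U$, and
put $e_0:=0$. In the inner sum, write $k_j=e_{\mu_j}$ with
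$\mu_1>\cdots>\mu_n>\mu_{n+1}:=0$, and give the $j$th $y$ of $w$ the
length $\mu_j-\mu_{j+1}$. Expand each of the $s_j-1$ factors
$q^{k_j}/(1-q^{k_j})$ as $\sum_{\ell\ge1}q^{\ell k_j}$, and take these
$s_j-1$ summation indices as the lengths of the $x$'s just before the
$j$th $y$. Every assignment of lengths arises exactly once. The $x$'s
in question supply rows of length $\mu_j$, and each such row accounts
for one factor $q^{k_j}=q^{e_{\mu_j}}$. Hence the inner sum
in~\eqref{step1} equals
\begin{equation}\label{step2}
   \sum_{\lambda\in\Lambda(w)}q^{e_{\lambda_1}+e_{\lambda_2}+\cdots}.
\end{equation}

Now let $r=|U|$, and write the $j$th smallest element of $U$ as
$\nu_j+j-1$, so that $1\le\nu_1\le\cdots\le\nu_r$. Exactly $\nu_j-1$
positive integers outside $U$ lie below this element, so it is less
than $e_a$ precisely when $\nu_j\le a$. Thus
$e_a=a+|\{j:\nu_j\le a\}|$. Summing over the rows of $\lambda$, we get
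$\sum_i e_{\lambda_i}=|\lambda|+\sum_j\lambda'_{\nu_j}$, and so
\[
   \|U\|+\sum_{i\ge1}e_{\lambda_i}
   =\frac{r(r-1)}{2}+|\lambda|
   +\sum_{j=1}^r\big(\nu_j+\lambda'_{\nu_j}\big).
\]
As $U$ runs over the $r$-element subsets of $\Z^{+}$,
$(\nu_1,\dots,\nu_r)$ runs over all weakly increasing $r$-tuples of
positive integers. Substituting~\eqref{step2} into~\eqref{step1}
therefore gives~\eqref{expansion}. \eop

\subsection{Proof of Lemma~\ref{lem:rearrange}}\label{sect:lemma}

Let $N\in\Z^{+}$. We have $j+\lambda'_j<N$ exactly when $j<N$ and
$(N-j,j)\notin\lambda$. Likewise, $i+\lambda_i<N$ exactly when $i<N$
and $(i,N-i)\notin\lambda$. So in either sequence, the number of terms
less than $N$ is the number of cells on the antidiagonal $i+j=N$ that
lie outside $\lambda$. As this holds for every $N$, each integer occurs
equally often in the two sequences. \eop

\begin{Rem}
To illustrate, take $w=x^2y$ and $\tau w=xy^2$, which encode the dual
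lists $(3)$ and $(2,1)$. The lengths $1,2,2$ on $w$ give
$\lambda=(2,2,2)$, and the reversed lengths $2,2,1$ on $\tau w$ give
$\lambda'=(3,3)$. The two sequences of Lemma~\ref{lem:rearrange} are
$4,5,3,4,5,6,\dots$ and $3,4,5,4,5,6,\dots$. For both words, direct
expansion shows that the left hand side of~\eqref{expansion} is
\[
   q^2+2q^3+(4-t)q^4+O(q^5).
\]
On the right hand side, $\Lambda(x^2y)$ contains $(1,1)$ once,
$(1,1,1)$ twice, $(1,1,1,1)$ three times and $(2,2)$ once, and the term
$-tq^4$ comes from $\lambda=(1,1)$, $r=1$, $\nu_1=2$.
\end{Rem}

\begin{Rem}
The proof is bijective once the factor $(tq;q)_\infty$ has been
introduced. A monomial in~\eqref{expansion} is specified by an
assignment of lengths and a multiset $\{\nu_1,\dots,\nu_r\}$. Reversing
the lengths, and applying the rearrangement of
Lemma~\ref{lem:rearrange} to the $\nu_j$, matches it with an equal
monomial for the dual word. The part with $r=0$ is the known proof of
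Schlesinger--Zudilin duality by transposition.
\end{Rem}

\end{document}
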